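\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\binfD}{\mathcal{B}_\infty(\mathcal{D})}
\newcommand{\om}{\omega}
\newcommand{\z}{\zeta}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The Littlewood-Paley formula for non-radial weights]
{A short proof of the Littlewood-Paley formula for Bergman spaces induced by non-radial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Pel\'aez and R\"atty\"a expresses the norm of the Bergman space $A^p_\om$ through a derivative of any order, whenever $\om$ satisfies a Bekoll\'e-Bonami condition relative to a radial two-sided doubling weight. A short proof of this theorem is given. Both inequalities are deduced, for all $0<p<\infty$ at once, from one estimate on annuli, which comes from the Poisson integral and H\"older's inequality. Maximal functions, Carleson embeddings and reproducing kernels are not used.
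\end{abstract}

\maketitle

\section{Introduction and main results}

Write $\Hol(\D)$ for the space of analytic functions on the unit disc $\D$, $\T$ for the unit circle, and $dA=dx\,dy/\pi$. By a weight we mean a nonnegative function $\om\in L^1(\D,dA)$, and we abbreviate $\om(E)=\int_E\om\,dA$. Given $0<p<\infty$, the Bergman space $A^p_\om$ is formed by the functions $f\in\Hol(\D)$ such that $\|f\|_{A^p_\om}^p=\int_\D|f|^p\om\,dA$ is finite.

The subject of this note is the Littlewood-Paley formula
\begin{equation}\label{LP}
\|f\|_{A^p_\om}^p\asymp\int_\D|f^{(k)}(z)|^p(1-|z|)^{kp}\om(z)\,dA(z)+\sum_{j=0}^{k-1}|f^{(j)}(0)|^p,\quad f\in\Hol(\D),
\end{equation}
which is classical for $\om(z)=(1-|z|^2)^\alpha$, $\alpha>-1$. By \cite[Theorem~5]{PR21}, the radial weights that satisfy \eqref{LP} are exactly those of the class $\DDD$. Here a radial weight $\nu$, with tail $\widehat\nu(r)=\int_r^1\nu(s)\,ds$, is in $\DDD$ if there are constants $C_1,C_2,K_0>1$ such that
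\begin{equation}\label{D}
C_2\,\widehat\nu\Big(1-\frac{1-r}{K_0}\Big)\le\widehat\nu(r)\le C_1\,\widehat\nu\Big(\frac{1+r}{2}\Big),\quad 0\le r<1.
\end{equation}

For an arc $I\subset\T$ of length $0<|I|\le2\pi$, put
$$
S(I)=\{re^{it}:\ e^{it}\in I,\ 0\le r<1,\ 1-r\le|I|\}.
$$
The sets $S(I)$ with $|I|<1$ are the Carleson squares. As in \cite{PR24}, weights are assumed to give positive mass to each of them. If $1<q<\infty$ and $1/q+1/q'=1$, a function $u\ge0$ belongs to $B_q(\nu)$ when $u\nu$ is integrable and
\begin{equation}\label{Bq}
\sup_{|I|<1}\frac1{\nu(S(I))}\left(\int_{S(I)}u\nu\,dA\right)^{\frac1q}\left(\int_{S(I)}u^{-\frac{q'}{q}}\nu\,dA\right)^{\frac1{q'}}<\infty.
\end{equation}
For $\nu\in\DDD$ this condition governs the weighted boundedness of the Bergman projection induced by $\nu$, see \cite{DHWW}. The class $\binfD$ consists of the weights $\om=u\nu$ with $\nu\in\DDD$ and $u\in B_q(\nu)$ for some $q>1$. Aleman and Constantin \cite{AC} obtained \eqref{LP} for such $\om$ when $\nu$ is a standard weight, and related results appear in \cite{APR,BWZ}. The general case is the main theorem of Pel\'aez and R\"atty\"a in \cite{PR24}.

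\begin{theorem}[Pel\'aez and R\"atty\"a]\label{th:LP}
The formula \eqref{LP} is valid for all $\om\in\binfD$, $0<p<\infty$ and $k\in\N$.
\end{theorem}

The proof in \cite{PR24} first characterizes the Carleson measures for $A^p_\om$ by means of a H\"ormander-type maximal function. It then passes to averaged weights, applies a reproducing formula with different arguments for $p\le1$ and $p>1$, and studies how the classes of weights behave under multiplication by positive and negative powers of $1-|z|$.

We replace these steps by one estimate. To state it, let $K\ge7$ be an integer. For $n\ge0$ set
$$
\delta_n=2\pi K^{-n},\qquad R_n=\{z\in\D:\ \delta_{n+1}<1-|z|\le\delta_n\},
$$
and let $\I_n$ be the partition of $\T$ into the $K^n$ arcs $\{e^{it}:j\delta_n\le t<(j+1)\delta_n\}$. The top of $I\in\I_n$ is $T(I)=S(I)\cap R_n$. The tops of all these arcs partition $\D$, and $T(\T)=R_0$ is a disc centered at the origin. Finally, define
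$$
M_I(f)=\sup\{|f(z)|:\ \dist(z,T(I))\le\delta_{n+2}\},\quad I\in\I_n.
$$

\begin{theorem}\label{th:annuli}
Let $\om\in\binfD$ and $0<p<\infty$, and let $K=K(\om)$ be sufficiently large. Then
$$
\sum_{I\in\I_n}\om(S(I))M_I(f)^p\lesssim\int_{R_{n+2}}|f|^p\om\,dA,\quad n\ge0,\quad f\in\Hol(\D).
$$
\end{theorem}

Applied to $f$, this gives one half of \eqref{LP} by Cauchy's estimate. Applied to $f^{(k)}$, it gives the other half by Taylor's formula. The factor $(1-|z|)^{kp}$ needs no attention, because it is essentially constant on $R_{n+2}$.

Several ideas in the argument have earlier sources. Combining the subharmonicity of a small power of $|f|$ with a Bekoll\'e-Bonami condition goes back to Luecking \cite{Lu}. Since $\nu$ may vanish on entire annuli, we use circles in place of small discs and average the Poisson inequality against $\nu$. This is also done in \cite[Lemma~3.2]{Pe}, where it leads to the maximal estimate used in \cite{PR24}. The point here is to keep the average within one annulus, and to take the power of $|f|$ so small that the decay of the Poisson kernel beats the growth of $\om$. What remains is a discrete convolution, as in the Plancherel-P\'olya type inequalities of \cite{FJ}. Recovering a function by summing its derivative along a tree is a familiar device, see \cite{ARS}. The properties of weights in Lemma~\ref{le:weights} are essentially contained in \cite{PR24}, and we prove them afresh.

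Section~\ref{sec:weights} contains that lemma. Theorem~\ref{th:annuli} is proved in Section~\ref{sec:annuli}, and Theorem~\ref{th:LP} in Section~\ref{sec:LP}. We do not treat the results of \cite{PR24} on one-sided doubling weights or on integral operators.

Throughout, $a\lesssim b$ means that $a\le Cb$ with $C$ depending only on $p$, $k$, $K$ and the weights, and $a\asymp b$ means that $a\lesssim b\lesssim a$.

\section{A lemma on weights}\label{sec:weights}

From now on $\om=u\nu$, where $\nu\in\DDD$ and $u\in B_{q_0}(\nu)$ for some $q_0>1$. Let $h(t)=\nu(\{z\in\D:1-|z|\le t\})$ for $t>0$. Since $\nu$ is radial,
$$
\nu(S(I))=\frac{|I|}{2\pi}h(|I|).
$$
The function $h$ is nondecreasing and is constant on $[1,\infty)$. On $(0,1]$ we have $\widehat\nu(1-t/2)\le h(t)\le2\widehat\nu(1-t)$, so that $h(t)\asymp\widehat\nu(1-t)$ there. Iterating the two inequalities in \eqref{D}, we find $\gamma>0$ such that
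\begin{equation}\label{h}
h(xt)\lesssim x^\gamma h(t)\quad(x\ge1,\ t>0),\qquad h(t/K)\le\tfrac12h(t)\quad(0<t\le2\pi),
\end{equation}
the latter for all sufficiently large $K$. Fix such an integer $K\ge7$. Then $\nu(R_n)=h(\delta_n)-h(\delta_{n+1})\ge\frac12h(\delta_n)$, and therefore
\begin{equation}\label{nu}
\nu(S(I))\le2\nu(T(I)),\qquad \nu(S(I))\lesssim\delta_n\nu(R_{n+2}),\qquad I\in\I_n.
\end{equation}

For $I,J\in\I_n$, let $d(I,J)\ge1$ be the least number of consecutive arcs of $\I_n$ whose union contains $I\cup J$. This quantity is symmetric, and for fixed $I$ it takes each value at most twice. Hence
\begin{equation}\label{sum}
\sum_{J\in\I_n}d(I,J)^{-3/2}\le6,\quad I\in\I_n.
\end{equation}

\begin{lemma}\label{le:weights}
There exist $q>1$ and $0<\theta<1$ such that the following hold for all $n,m\ge0$, all $I,J\in\I_n$ and all measurable $\vp\ge0$:
\begin{enumerate}
\item[\rm(i)] $\displaystyle\frac1{\nu(S(J))}\int_{S(J)}\vp\nu\,dA\lesssim\left(\frac1{\om(S(J))}\int_{S(J)}\vp^q\om\,dA\right)^{\frac1q}$;
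\item[\rm(ii)] $\om(S(I))\lesssim d(I,J)^{q/2}\,\om(S(J))$;
\item[\rm(iii)] $\om(S(I)\cap R_{n+m})\le\theta^m\om(S(I))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Letting $|I|$ increase to $1$ in \eqref{Bq}, we see that $u^{-q_0'/q_0}\nu$ is integrable over each sector of opening $1$, and thus over $\D$. Since $\nu(S(I))\ge\nu(\D)/2\pi$ when $|I|\ge1$, the supremum in \eqref{Bq} stays finite when it is taken over all arcs. H\"older's inequality, applied to $\vp=(\vp u^{1/q_0})u^{-1/q_0}$ and the measure $\nu\,dA$, now gives (i) with exponent $q_0$ for every arc $J\subset\T$. The right side of (i) is nondecreasing in $q$, so (i) also holds for $q=2(1+\gamma)q_0$. This is our choice of $q$.

Taking $\vp=\chi_E$ in the inequality with exponent $q_0$, we get
\begin{equation}\label{KT}
\left(\frac{\nu(E)}{\nu(S(L))}\right)^{q_0}\lesssim\frac{\om(E)}{\om(S(L))}
\end{equation}
for every arc $L$ and every measurable $E\subset S(L)$. Let $L$ be an arc of length $d(I,J)\delta_n$ that contains $I\cup J$. By \eqref{h}, $\nu(S(L))\lesssim d(I,J)^{1+\gamma}\nu(S(J))$. As $S(I)\subset S(L)$, the choice $E=S(J)$ in \eqref{KT} proves (ii).

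Next take $L=I$ and $E=T(I)$ in \eqref{KT}. In view of \eqref{nu}, there is $\theta\in(0,1)$, independent of $I$, such that $\om(S(I)\setminus T(I))\le\theta\om(S(I))$. The set $S(I)\setminus T(I)$ is the disjoint union of the squares $S(I')$ with $I'\in\I_{n+1}$ and $I'\subset I$. By induction, the squares $S(I')$ with $I'\in\I_{n+m}$ and $I'\subset I$ have total $\om$-mass at most $\theta^m\om(S(I))$. They cover $S(I)\cap R_{n+m}$, and (iii) follows.
\end{proof}

\section{An estimate on annuli}\label{sec:annuli}

\begin{proof}[Proof of Theorem~\ref{th:annuli}]
Let $q$ be as in Lemma~\ref{le:weights}, and put $s=p/q$. Fix $I\in\I_n$ and a point $z$ with $\dist(z,T(I))\le\delta_{n+2}$. Then $1-|z|\ge\delta_{n+1}-\delta_{n+2}\ge2\delta_{n+2}$, and so
\begin{equation}\label{gap}
|\z|-|z|\ge\delta_{n+2}=K^{-2}\delta_n,\quad\z\in R_{n+2}.
\end{equation}
Since $|f|^s$ is subharmonic, each circle $|\z|=r$ contained in $R_{n+2}$ gives
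$$
|f(z)|^s\le\frac1{2\pi}\int_0^{2\pi}\frac{r^2-|z|^2}{|re^{it}-z|^2}\,|f(re^{it})|^s\,dt.
$$
Integrating over these radii with respect to $2r\nu(r)\,dr$, we obtain
\begin{equation}\label{Poisson}
\nu(R_{n+2})|f(z)|^s\le\int_{R_{n+2}}\frac{|\z|^2-|z|^2}{|\z-z|^2}\,|f(\z)|^s\nu(\z)\,dA(\z).
\end{equation}

Let $J\in\I_n$ and $\z\in S(J)\cap R_{n+2}$. Then $\dist(z,I)\le2\delta_n$ and $\dist(\z,J)\le\delta_n$. Hence $|\z|^2-|z|^2\le2(1-|z|)\le4\delta_n$ and, by \eqref{gap},
$$
d(I,J)\delta_n\lesssim\dist(I,J)+\delta_n\le|\z-z|+4\delta_n\lesssim|\z-z|.
$$
Thus the kernel in \eqref{Poisson} is $\lesssim\delta_n^{-1}d(I,J)^{-2}$ on $S(J)\cap R_{n+2}$. Using \eqref{nu} and taking the supremum over $z$, we arrive at
$$
M_I(f)^s\lesssim\sum_{J\in\I_n}\frac{d(I,J)^{-2}}{\nu(S(J))}\int_{S(J)\cap R_{n+2}}|f|^s\nu\,dA.
$$

Write $x_J=\int_{S(J)\cap R_{n+2}}|f|^p\om\,dA$. Lemma~\ref{le:weights}(i) with $\vp=|f|^s\chi_{R_{n+2}}$, followed by Lemma~\ref{le:weights}(ii), yields
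$$
\om(S(I))^{\frac1q}M_I(f)^s
\lesssim\sum_{J\in\I_n}d(I,J)^{-2}\left(\frac{\om(S(I))}{\om(S(J))}\,x_J\right)^{\frac1q}
\lesssim\sum_{J\in\I_n}d(I,J)^{-3/2}x_J^{1/q}.
$$
By H\"older's inequality and \eqref{sum}, $\om(S(I))M_I(f)^p\lesssim\sum_{J}d(I,J)^{-3/2}x_J$. Summing over $I\in\I_n$ and using \eqref{sum} again, we conclude that
$$
\sum_{I\in\I_n}\om(S(I))M_I(f)^p\lesssim\sum_{J\in\I_n}x_J=\int_{R_{n+2}}|f|^p\om\,dA.\qedhere
$$
\end{proof}

\section{The Littlewood-Paley formula}\label{sec:LP}

\begin{proof}[Proof of Theorem~\ref{th:LP}]
Let $f\in\Hol(\D)$. If $z\in T(I)$ and $I\in\I_n$, then $1-|z|\le K^2\delta_{n+2}$, so Cauchy's estimate on the disc of radius $\delta_{n+2}$ about $z$ gives
$$
(1-|z|)^j|f^{(j)}(z)|\le j!\,K^{2j}M_I(f),\quad j\ge0.
$$
We use this with $j=k$ on each top, and with $j<k$ at the point $0\in T(\T)$. Together with Theorem~\ref{th:annuli}, it shows that the right side of \eqref{LP} is dominated by a constant times
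$$
\sum_{n\ge0}\sum_{I\in\I_n}\om(S(I))M_I(f)^p\lesssim\sum_{n\ge0}\int_{R_{n+2}}|f|^p\om\,dA\le\|f\|_{A^p_\om}^p.
$$

For the reverse inequality, put $b_I=|I|^kM_I(f^{(k)})$. Let $z\in R_n$, and for $0\le l\le n$ let $I_l\in\I_l$ be the arc with $z\in S(I_l)$. The tops $T(I_0),\dots,T(I_n)$ cover the segment $[0,z]$. The part of the segment lying in $T(I_l)$ has length at most $\delta_l$, and its points $\z$ satisfy $|z-\z|\le1-|\z|\le\delta_l$. Therefore Taylor's formula
$$
f(z)=\sum_{j=0}^{k-1}\frac{f^{(j)}(0)}{j!}z^j+\frac1{(k-1)!}\int_0^z(z-\z)^{k-1}f^{(k)}(\z)\,d\z
$$
implies that
$$
|f(z)|\le\sum_{j=0}^{k-1}|f^{(j)}(0)|+\sum_{l=0}^nb_{I_l}.
$$
Fix $1<\lambda<1/\theta$, with $\theta$ as in Lemma~\ref{le:weights}. Since $\sum_{m\ge0}\lambda^{-m/p}<\infty$, we have
$$
\Big(\sum_{l=0}^nb_{I_l}\Big)^p\lesssim\max_{0\le l\le n}\lambda^{n-l}b_{I_l}^p
\le\sum_{l=0}^n\lambda^{n-l}\sum_{I\in\I_l}b_I^p\,\chi_{S(I)}(z).
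$$
Integrate over $R_n$ against $\om$, sum over $n$, and set $m=n-l$. By Lemma~\ref{le:weights}(iii),
\begin{align*}
\|f\|_{A^p_\om}^p
&\lesssim\sum_{j=0}^{k-1}|f^{(j)}(0)|^p+\sum_{l\ge0}\sum_{I\in\I_l}b_I^p\sum_{m\ge0}\lambda^m\om(S(I)\cap R_{l+m})\\
&\lesssim\sum_{j=0}^{k-1}|f^{(j)}(0)|^p+\sum_{l\ge0}\delta_l^{kp}\sum_{I\in\I_l}\om(S(I))M_I(f^{(k)})^p.
\end{align*}
Finally, apply Theorem~\ref{th:annuli} to $f^{(k)}$. Since $\delta_l<K^3(1-|z|)$ for $z\in R_{l+2}$, the last double sum is at most a constant times
$$
\sum_{l\ge0}\delta_l^{kp}\int_{R_{l+2}}|f^{(k)}|^p\om\,dA\lesssim\int_\D|f^{(k)}(z)|^p(1-|z|)^{kp}\om(z)\,dA(z).
$$
All the series above have nonnegative terms, so neither side of \eqref{LP} had to be assumed finite. This completes the proof.
\end{proof}

\end{document}
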